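# Sampling and interpolation without the doubling condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marco, Massaneda and Ortega-Cerdà characterised the sampling and interpolating sequences of weighted Fock spaces when the Laplacian of the weight is a doubling measure. We prove a complete density characterisation, for all $0<p\le\infty$, with no doubling condition, no radial symmetry and no restriction on how fast the weight grows. It follows from a necessary and sufficient condition for weighted $L^p$ estimates for $\bar\partial$.

## 1. Introduction

### 1.1 Previous results

Let $\phi$ be subharmonic and $\mu=\Delta\phi$. Sampling and interpolation for holomorphic functions with weight $e^{-\phi}$ have been characterised by densities in the following main cases.

* **Doubling weights.** Marco, Massaneda and Ortega-Cerdà [MMO] treat doubling measures $\mu$ on $\mathbb C$, for $1\le p\le\infty$. They count points in the discs $D(z,r\rho_\phi(z))$, where $\mu(D(z,\rho_\phi(z)))=1$. This extends [S1, SW, BO, OS].
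* **Large radial weights.** Borichev, Dhuez and Kellay [BDK] treat radial weights on $\mathbb C$ or $\mathbb D$, for $1\le p\le\infty$. They assume that $\rho=(\Delta\phi)^{-1/2}$ decreases to $0$, that $\rho'\to0$, and one of two further regularity conditions.
* **Hyperbolic weights.** The case $\Delta\phi\simeq(1-|z|)^{-2}$ in the disc goes back to Seip [S2]; see also [BO, OS]. Ortega-Cerdà [O] extended it to finite Riemann surfaces.

For large non-radial weights, Hu, Wang and Zeng [HWZ] recently proved that strict density inequalities are necessary when the Hessian of $\phi$ is comparable to that of $(1-|z|^2)^{-\beta}$, in any dimension. For regular radial weights with $\log^2|z|\ll\phi\ll|z|^2$, Borichev and Lyubarskii [BL] proved that there is no Riesz basis of reproducing kernels.

### 1.2 The main theorem

Let $\rho:\mathbb C\to[0,\infty)$ be Lipschitz, normalised so that $|\rho(z)-\rho(w)|\le|z-w|/10$. Suppose that $\Omega=\{\rho>0\}$ is nonempty and connected. Let $dm$ be area measure, and write
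$$D^t(z)=D(z,t\rho(z)),\qquad D(z)=D^1(z),\qquad d\sigma=dm/\rho^2 .$$
Let $d$ be the distance on $\Omega$ given by $|dz|/\rho$, with balls $B(z,r)$. Let $U(z,r)$ be the ball with its holes filled, that is, the complement of the unbounded component of $\mathbb C\setminus B(z,r)$. Our standing assumption is

**(N)** For every $r$ there is $c_r>0$ such that $\rho\ge c_r\rho(z)$ on $U(z,r)$ for all $z\in\Omega$.

On $B(z,r)$ this inequality is automatic, so (N) concerns only the holes. It holds, for instance, whenever $\rho$ satisfies the minimum principle.

Let $\phi$ be subharmonic on $\Omega$, let $\mu=\Delta\phi$, and let $\omega>0$ be measurable. We assume:

**(H)** $\mu(D(z))\ge c>0$ and $\displaystyle\int_{D(z)}\log\frac{e\rho(z)}{|z-\zeta|}\,d\mu(\zeta)\le C$ for all $z\in\Omega$.

**(W)** $|\log\omega(z)-\log\omega(w)|\le\kappa(d(z,w))$ for a nondecreasing function $\kappa$ with $\kappa(r)=o(r)$ as $r\to\infty$.

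Condition (H) holds if $\Delta\phi\simeq\rho^{-2}$.

Let $\mathcal F^p$ be the space of holomorphic $f$ on $\Omega$ with $\|f\|=\|f\omega e^{-\phi}\|_{L^p(dm/\rho)}<\infty$. For values $a$ on a sequence $\Lambda\subset\Omega$ put
$$\|a\|_\Lambda=\big\|\big(a_\lambda\,\omega(\lambda)e^{-\phi(\lambda)}\rho(\lambda)^{1/p}\big)_\lambda\big\|_{\ell^p}.$$
The sequence $\Lambda$ is *sampling* if $\|f|_\Lambda\|_\Lambda\simeq\|f\|$ on $\mathcal F^p$. It is *interpolating* if every $a$ with $\|a\|_\Lambda<\infty$ is the restriction of some $f\in\mathcal F^p$. It is *separated* if the $d$-distances between its terms are bounded away from zero.

Let $G_{z,r}$ be the Green function of $U(z,r)$ with singularity $-\log|w-z|$, extended by zero. Remove its pole by setting
$$G^*_{z,r}(w)=G_{z,r}(w)-\log^+\frac{\rho(z)}{|w-z|}.$$
In the spirit of [S2, SV, O], define
$$D^+(\Lambda)=\limsup_{r\to\infty}\sup_{z\in\Omega}\frac{\sum_\lambda G^*_{z,r}(\lambda)}{\int G_{z,r}\,d\mu},\qquad D^-(\Lambda)=\liminf_{r\to\infty}\inf_{z\in\Omega}\frac{\sum_\lambda G^*_{z,r}(\lambda)}{\int G_{z,r}\,d\mu}.$$

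**Theorem 1.** *Assume (N), (H), (W), and let $0<p\le\infty$.*

*(a) $\Lambda$ is interpolating for $\mathcal F^p$ if and only if it is separated and $D^+(\Lambda)<1/2\pi$.*

*(b) $\Lambda$ is sampling for $\mathcal F^p$ if and only if it contains a separated $\Lambda'$ with $D^-(\Lambda')>1/2\pi$ and, when $p<\infty$, is a finite union of separated sequences.*

In particular, no sequence is both sampling and interpolating. In two important cases it suffices to count points in Euclidean discs.

**Corollary 2.** *(a) If $\mu$ is doubling on $\mathbb C$, then Theorems A and B of [MMO] hold, with the densities used there, for all $0<p\le\infty$ and all $\omega$ satisfying (W).*

*(b) Let $\Omega$ be $\mathbb C$ or $\mathbb D$. Assume (H), and suppose that $\nabla\rho(z)\to0$ as $z\to\partial\Omega$ (meaning $z\to\infty$ if $\Omega=\mathbb C$). Then (N) holds, every power of $\rho$ satisfies (W), and Theorem 1 holds with $D^+$ and $D^-$ replaced by*
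$$\limsup_{R\to\infty}\limsup_{z\to\partial\Omega}\frac{\#(\Lambda\cap D^R(z))}{\mu(D^R(z))}\quad\text{and}\quad\liminf_{R\to\infty}\liminf_{z\to\partial\Omega}\frac{\#(\Lambda\cap D^R(z))}{\mu(D^R(z))}.$$

### 1.3 What is new

Part (a) contains the main theorems of [MMO], where $p\ge1$ and $\kappa(r)=O(\log r)$. Part (b) contains the density theorems of [BDK], and removes radial symmetry, monotonicity, the condition $\rho\to0$ and both extra regularity conditions. It also gives a full characterisation for the weights of [HWZ] in dimension one. The standard weighted Bergman spaces are the case $\rho\simeq1-|z|$ of Theorem 1.

The following weights on $\mathbb C$, with $z=x+iy$ and $\rho\simeq(\Delta\phi)^{-1/2}$, are covered by none of the characterisations in §1.1.

1. The weights $\exp(x^2+2y^2)$ and $\log^\beta(e+|z|^2)$, $\beta>2$, fall under Corollary 2(b).
2. The weights $\cosh y$ and $|z|^2+|e^z|$ fall under Theorem 1. Here $\rho$ depends on one real coordinate, so it satisfies the minimum principle.
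3. So does $\phi=y\arctan y-\frac12\log(1+y^2)$, with $\rho=(1+|y|)/10$. Here Euclidean densities give the wrong answer. For large $r$, the disc $D(z,r\rho_\phi(z))$ contains a real interval of length $r\rho_\phi(z)$ and has mass at most $2\pi r\rho_\phi(z)$. So for $0<a<1$ the lower density of $a\mathbb Z$ in the sense of [MMO] exceeds $1/2\pi$. But $D^-(a\mathbb Z)=0$, and $a\mathbb Z$ is not sampling.

Condition (N) cannot be omitted, and the range $\beta>2$ is sharp. Indeed, $\log^2(e+|z|^2)=4(\log^+|z|)^2+O(1)$ satisfies (H) with $\rho=(1+|z|)/10$, but its space $\mathcal F^\infty$ has sequences that are both sampling and interpolating [BDHK, Theorems 1.1 and 1.2]. We do not claim that (N) is necessary for each individual weight.

### 1.4 The $\bar\partial$ theorem

Put $\mathcal L=\rho^2\Delta$. A continuous real function $\psi$ on $\Omega$ is *regular* if $\mathcal L\psi\in L^\infty$. A regular $\psi$ is *positive* if $\mathcal L(\psi+u)\ge c>0$ for some bounded regular $u$. It is *negative* if $-\psi$ is positive.

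For $p\ge1$ put $\|h\|_{p,\psi}=\|he^{-\psi}\|_{L^p(dm/\rho)}$; the version for $p<1$ is given in §2. Consider two properties, with $\bar\partial$ taken in the sense of distributions.

* $L_p(\psi)$: there is $K$ such that $\|w\|_{p,\psi}\le K\|\rho\bar\partial w\|_{p,\psi}$ whenever both norms are finite.
* $S_p(\psi)$: there is $K$ such that, whenever $\|\rho g\|_{p,\psi}<\infty$, the equation $\bar\partial u=g$ has a solution with $\|u\|_{p,\psi}\le K\|\rho g\|_{p,\psi}$.

**Theorem 3.** *Assume (N). Let $\psi$ be regular and $0<p\le\infty$. Then $L_p(\psi)$ holds if and only if $\psi$ is negative, and $S_p(\psi)$ holds if and only if $\psi$ is positive.*

This extends Theorem C of [MMO] and adds its converse.

The main tool is an isoperimetric inequality, proved by the conformal mapping method of Carleman and Beckenbach–Radó [BR]. We also use a localisation argument in the style of Sjöstrand [Sj]. The smoothing of the counting measure in §5 comes from [BO]. Luecking [L] proved an equivalence between interpolation and a $\bar\partial$ problem in Bergman spaces.

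## 2. Preliminaries

In §§2–4, constants may depend on $p$ and $\rho$. They depend on a weight $\psi$ only through the stated bounds for $\mathcal L\psi$ and, where relevant, the constant $K$.

The Lipschitz condition gives
$$|\log\rho(z)-\log\rho(w)|\le \tfrac1{10}d(z,w),\qquad B(z,r)\subset D^{10(e^{r/10}-1)}(z),\qquad D^t(z)\subset B(z,2t)\quad(t\le5).$$
Thus each ball of radius $r$ is relatively compact in $\Omega$ and is covered by $C_r$ unit balls. Since $(\Omega,d)$ is connected and unbounded, $\sigma(B(z,r))\ge cr$ for $r\ge1$.

The set $U=U(z,r)$ is a simply connected domain, and $d(z,\cdot)=r$ on $\partial U$. By (N),
$$\rho\simeq_r\rho(z)\ \text{on }U,\qquad \operatorname{diam}U\le C_r\rho(z),\qquad U\subset B(z,C_r).\tag{2.1}$$
For the last inclusion, join a point of $U$ to $\partial U$ by a segment.

Fix a maximal $1$-separated set $\{z_j\}$ and a partition of $\Omega$ into Borel *cells* $Q_j$ with $B(z_j,\frac12)\subset Q_j\subset B(z_j,1)$. For $p<1$ define
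$$\|h\|_{p,\psi}^p=\sum_j\rho(z_j)\Big(\int_{Q_j}|h|e^{-\psi}\,d\sigma\Big)^p.$$
This gives a complete space, continuously embedded in $L^1_{\rm loc}$. Hölder's inequality gives $\int|h|^pe^{-p\psi}dm/\rho\le C\|h\|^p_{p,\psi}$.

For any $p$, if each cell meets at most $n$ of the sets $E_k$, then
$$\sum_k\|1_{E_k}h\|_{p,\psi}^p\le n\|h\|_{p,\psi}^p,\qquad\Big\|\sum_k1_{E_k}h_k\Big\|_{p,\psi}^p\le C_n\sum_k\|h_k\|_{p,\psi}^p.\tag{2.2}$$
For $p=\infty$, sums of $p$-th powers are always read as suprema.

**Lemma 2.1.** *Let $\psi$ be regular with $|\mathcal L\psi|\le A$, and let $U=U(z,r)$.*

*(a) There is a holomorphic $H$ on $U$ with $\operatorname{Re}H(z)=\psi(z)$ and $|\psi-\operatorname{Re}H|\le C_rA$, where $C_r$ is independent of $A$.*

*(b) On any open $V\subset U$ one can solve $\bar\partial u=g$ with $\|1_Vu\|_{p,\psi}\le C_{r,A}\|1_V\rho g\|_{p,\psi}$.*

*(c) If $f$ is holomorphic on $D^t(z)$, $t\le5$ and $p<\infty$, then*
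$$\sup_{D^{t/2}(z)}|f|^pe^{-p\psi}\le C_{t,A}\int_{D^t(z)}|f|^pe^{-p\psi}\,d\sigma.$$

*(d) If $\psi\ge0$ on $\Omega$, then $\psi\le C_r(\psi(z)+A)$ on $U$.*

*Proof.* By (2.1), the potential $\frac1{2\pi}\int_U\log(|\cdot-\zeta|/\rho(z))\,\Delta\psi(\zeta)\,dm(\zeta)$ is bounded by $C_rA$ on $U$. Its difference with $\psi$ is harmonic on the simply connected domain $U$. This gives (a).

For (b), take $u=e^H\mathcal C(1_Ve^{-H}g)$, where $\mathcal C$ is convolution with $1/(\pi z)$. The norm of $\mathcal C$ on $L^{\max(1,p)}(V)$ is at most $C\operatorname{diam}V$, and $U$ meets boundedly many cells.

Part (c) is the sub-mean value inequality for $|fe^{-H}|^p$. Finally, (a) and Harnack's inequality give $\sup_{D(w)}\psi\le C(\psi(w)+A)$ for all $w$. Iterating along paths and using (2.1) gives (d). ∎

By (c), $\|f\|_{p,\psi}\simeq\|fe^{-\psi}\|_{L^p(dm/\rho)}$ for holomorphic $f$ on $\Omega$, also when $p<1$.

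**Lemma 2.2.** *If $|b(z)-b(w)|\le A$ whenever $d(z,w)\le1$, there is a regular $\tilde b$ with $|\tilde b-b|+|\mathcal L\tilde b|\le CA$.*

*Proof.* The discs $D^2(z_j)$ cover $\Omega$, and the discs $D^3(z_j)$ have bounded overlap. Take a smooth partition of unity $\xi_j$ subordinate to the latter, with $|\mathcal L\xi_j|\le C$. Put $\tilde b=\sum b(z_j)\xi_j$, and note that $\mathcal L\tilde b(z)=\sum(b(z_j)-b(z))\mathcal L\xi_j(z)$. ∎

**Lemma 2.3.** *There is an absolute constant $n$ with the following property. For every $\eta>0$ there are Lipschitz functions $\chi_k\ge0$, with compact supports $E_k\subset\Omega$ of $d$-diameter at most $R=R(\eta)$, such that $\sum\chi_k^2=1$, $\rho|\nabla\chi_k|\le\eta$, and each unit ball meets at most $n$ supports.*

*Proof.* Fix $0\le\alpha\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\alpha(t-l)^2=1$. For $T\ge1$ and $(l,a,b)\in\mathbb Z^3$ consider
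$$\alpha(T^{-1}\log\rho-l)\;\alpha(e^{-(l+2)T}x-a)\;\alpha(e^{-(l+2)T}y-b).$$
The squares of these functions sum to $1$. On the support, $e^{(l-1)T}\le\rho\le e^{(l+1)T}$. Hence $\rho$ times the gradient is at most $C/T$, which is at most $\eta$ for large $T$.

A unit ball meets supports for at most three values of $l$. For each such $l$ its Euclidean diameter is at most $Ce^{(l+1)T}$, so only an absolute number of pairs $(a,b)$ occur.

Each support is covered by $C_T$ unit balls. Split it into classes, two points being equivalent if a chain in the support with steps of $d$-length at most $2$ joins them. Each class is compact and has diameter at most $4C_T$. A unit ball meets at most one class of a given support. Let the $\chi_k$ be the restrictions of our functions to these classes. ∎

With such a partition we always choose $a_k\in E_k$ and put $U_k=U(a_k,R+1)\supset E_k$. By (2.1), each cell meets at most $C_\eta$ of the sets $U_k$.

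## 3. Recognising positive weights

Let $V\Subset\Omega$ be a simply connected domain, with harmonic measure $\varpi_V^z$ and Green function $G_V$. Put
$$M_\psi(z,V)=\int_{\partial V}\psi\,d\varpi_V^z-\psi(z),\qquad M_\psi(z,r)=M_\psi(z,U(z,r)).$$
For regular or subharmonic $\psi$, the Poisson–Jensen formula gives $M_\psi(z,V)=\frac1{2\pi}\int G_V(z,\cdot)\,\Delta\psi$.

Let $\tau(z,r)=\frac1{2\pi}\int G_{z,r}\,d\sigma$. For large $r$, uniformly in $z$,
$$cr\le\tau(z,r)\le C_r.\tag{3.1}$$
The upper bound follows from (2.1). For the lower bound, apply Lemma 2.2 to $b=d(z,\cdot)$ to get $r-C\le M_{\tilde b}(z,r)\le C\tau(z,r)$.

**Lemma 3.1.** *Let $\psi$ be regular and not negative, with $|\mathcal L\psi|\le A$. For all $r>0$ and $0<\varepsilon\le1$ there are $\zeta\in\Omega$ and a regular $v\le0$ such that*
$$v(\zeta)\ge-\varepsilon,\qquad|\mathcal L(\psi+v)|\le A\ \text{ on }\Omega,\qquad\mathcal L(\psi+v)\ge-\varepsilon\ \text{ on }U(\zeta,r).$$

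*Proof.* For $s>0$, solve the linear equation $\mathcal Lu-su=-\mathcal L\psi$ with zero boundary values on each domain of a smooth exhaustion of $\Omega$. The maximum principle gives $|u|\le A/s$, and therefore $|\mathcal Lu|\le2A$. A subsequence converges locally uniformly to a regular $u$ on $\Omega$ with the same bounds and
$$\mathcal L(\psi+u)=su.$$
Since $\psi$ is not negative, $\sup u\ge0$. Put $v=u-\sup u$ and choose $\zeta$ with $v(\zeta)\ge-\varepsilon$. Lemma 2.1(d), applied to $-v$, gives $v\ge-C_r(1+2A)$ on $U(\zeta,r)$. On that set $\mathcal L(\psi+v)=su\ge sv\ge-sC_r(1+2A)$. Take $s$ small. ∎

**Proposition 3.2.** *For regular $\psi$ the following are equivalent.*

*(i) $\psi$ is positive.*

*(ii) $\liminf_{r\to\infty}\inf_zM_\psi(z,r)/\tau(z,r)>0$.*

*(iii) There is $r$ such that every $z$ lies in a simply connected domain $V_z\subset U(z,r)$ with $M_\psi(z,V_z)\ge1$.*

*Proof.* If $\mathcal L(\psi+u)\ge c$, then $M_\psi(z,r)\ge c\tau(z,r)-2\sup|u|$. So (3.1) gives (i)⇒(ii), and it also gives (ii)⇒(iii).

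Suppose that (iii) holds and (i) fails. Apply Lemma 3.1 to $-\psi$. Then $M_v(\zeta,V_\zeta)\le\varepsilon$ and $M_{v-\psi}(\zeta,V_\zeta)\ge-\varepsilon\tau(\zeta,r)$. Hence $1\le M_\psi(\zeta,V_\zeta)\le\varepsilon(1+C_r)$, which is false for small $\varepsilon$. ∎

## 4. Proof of Theorem 3

### 4.1 Three lemmas

The first lemma is the reason for using the measure $dm/\rho$.

**Lemma 4.1 (isoperimetric inequality).** *Let $U\subset\Omega$ be a simply connected domain. Let $W\ge0$ be continuous on $U$, with $\log W$ subharmonic and $\mathcal L\log W\ge c>0$.*

*(a) If $\chi\ge0$ is Lipschitz with compact support $E\subset U$ and $\rho|\nabla\chi|\le\eta$, then*
$$\int\chi W\,\frac{dm}\rho\le\Big(2+\frac2c\Big)\,\eta\int_EW\,\frac{dm}\rho.$$

*(b) If $U=U(z,r)$, then $W(z)\le e^{-c\tau(z,r)}\sup_UW$.*

*Proof.* Part (b) is the maximum principle for the subharmonic function $\log W+\frac c{2\pi}\int G_U(\cdot,\zeta)\,d\sigma(\zeta)$.

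For (a), let $V\Subset U$ be a smooth Jordan domain and let $\Phi:\mathbb D\to V$ be conformal. Put $\tilde W=(W\circ\Phi)|\Phi'|$. The inequality $\Delta e^v\ge e^v\Delta v$ and mollification give
$$\Delta\tilde W\ge c\,\tilde W\,|\Phi'|^2/(\rho\circ\Phi)^2.$$
Jensen's formula and $\tilde W(0)\ge0$ give
$$\int_{\partial V}W\,|dz|=\int_{\partial\mathbb D}\tilde W\,|d\zeta|\ge\int_{\mathbb D}\log\frac1{|\zeta|}\,\Delta\tilde W.$$
By the Schwarz–Pick lemma,
$$\operatorname{dist}(\Phi(\zeta),\partial V)\le(1-|\zeta|^2)|\Phi'(\zeta)|\le2|\Phi'(\zeta)|\log\frac1{|\zeta|}.$$
Combining these and changing variables, we obtain
$$\int_{\partial V}W\,|dz|\ge\frac c2\int_VW\,\frac{\operatorname{dist}(z,\partial V)}{\rho^2}\,dm.\tag{4.1}$$

By mollification we may assume that $\chi$ is smooth. For a regular value $t>0$, the set $\{\chi=t\}$ is a finite union of disjoint smooth Jordan curves. The outermost ones bound disjoint domains $V_i$ that cover $\{\chi>t\}$. Since $U$ is simply connected, $V_i\Subset U$.

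If $\chi(z)>t+2\eta$, then $\chi>t$ on $D(z)$, so $D(z)$ lies in one $V_i$. Summing (4.1) over $i$ gives
$$\frac c2\int_{\{\chi>t+2\eta\}}W\,\frac{dm}\rho\le\int_{\{\chi=t\}}W\,|dz|.$$
Integrate in $t$, using Sard's theorem and the coarea formula:
$$\frac c2\int(\chi-2\eta)^+W\,\frac{dm}\rho\le\int W|\nabla\chi|\,dm\le\eta\int_EW\,\frac{dm}\rho.$$
This proves (a). ∎

**Lemma 4.2 (stability).** *Suppose that $L_p(\psi)$ holds with constant $K$. There is $\varepsilon_0=\varepsilon_0(K)>0$ such that $L_p(\psi+b)$ holds with constant $CK$ for every regular $b$ with $|\mathcal Lb|\le\varepsilon_0$. The same is true for $S_p$.*

*Proof.* Take the partition of Lemma 2.3, with $\eta$ a small multiple of $1/K$. By Lemma 2.1(a), if $\varepsilon_0$ is small in terms of $\eta$, there are holomorphic $H_k$ on $U_k$ with $|b-\operatorname{Re}H_k|\le1$.

Write $\|\cdot\|=\|\cdot\|_{p,\psi+b}$. For $h$ supported in $E_k$, the quantities $\|h\|$ and $\|he^{-H_k}\|_{p,\psi}$ agree up to a factor $e$. The constants $C$ below do not depend on $\eta$.

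For $L_p$, apply the hypothesis to $\chi_kwe^{-H_k}$ and use (2.2):
$$\|w\|^p\le C\sum_k\|\chi_kw\|^p\le CK^p\sum_k\|\rho\bar\partial(\chi_kw)\|^p\le CK^p\big(\|\rho\bar\partial w\|^p+\eta^p\|w\|^p\big).$$
The last term is absorbed on the left.

For $S_p$, solve $\bar\partial u_k=\chi_ke^{-H_k}g$ on $\Omega$ using the hypothesis, and put $u=\sum\chi_ke^{H_k}u_k$. Then $\bar\partial u-g=\sum e^{H_k}u_k\bar\partial\chi_k$. By (2.2),
$$\|u\|\le CK\|\rho g\|,\qquad\|\rho(g-\bar\partial u)\|\le CK\eta\|\rho g\|\le\tfrac12\|\rho g\|.$$
Repeat with $g-\bar\partial u$ in place of $g$, and sum the resulting geometrically convergent series. ∎

**Lemma 4.3 (peak functions).** *If $\psi$ is regular and $S_p(\psi)$ holds, then for each $\zeta\in\Omega$ there is a holomorphic $P$ on $\Omega$ with*
$$|P(\zeta)|=e^{\psi(\zeta)},\qquad\|P\|_{p,\psi}\le C\rho(\zeta)^{1/p}.$$
*Moreover, $|P|\simeq e^\psi$ on $D^{\delta_0}(\zeta)$, with $\delta_0>0$ independent of $\zeta$.*

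*Proof.* Fix $r$ so large that $B=B(\zeta,r)$ has $\sigma(B)\ge2\pi/\varepsilon_0$ for every $\zeta$. Put
$$b(z)=\frac1{\sigma(B)}\int_B\log\frac{|z-w|}{\rho(\zeta)}\,d\sigma(w)=\log\Big(1+\frac{|z-\zeta|}{\rho(\zeta)}\Big)+O_r(1).$$
Then $|\mathcal Lb|\le\varepsilon_0$, so $S_p(\psi-b)$ holds uniformly in $\zeta$.

Take $H$ from Lemma 2.1(a) on $U(\zeta,4)$. Take $\xi\in C_c^\infty(D^2(\zeta))$ with $\xi=1$ on $D(\zeta)$ and $|\xi|+\rho|\nabla\xi|\le C$. Solve
$$\bar\partial u=\frac{\rho(\zeta)\,e^H\bar\partial\xi}{z-\zeta},\qquad\|u\|_{p,\psi-b}\le C\rho(\zeta)^{1/p}.$$
Then $u$ is holomorphic near $\zeta$, and $P=\xi e^H-(z-\zeta)u/\rho(\zeta)$ has the first two properties. By Lemma 2.1(c), $|Pe^{-H}|\le C$ on $D(\zeta)$. Cauchy's estimate gives the last assertion. ∎

### 4.2 Negative weights satisfy $L_p$

A bounded change of weight is harmless, so assume $\mathcal L\psi\le-c$. Write $\|\cdot\|=\|\cdot\|_{p,\psi}$, and let $\|w\|$ and $\|\rho\bar\partial w\|$ be finite.

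Let $p=\infty$. On $U(z,r)$, Lemma 2.1(b) gives $w=f+u$ with $f$ holomorphic and $|u|e^{-\psi}\le C_r\|\rho\bar\partial w\|$. Apply Lemma 4.1(b) to $|f|e^{-\psi}$:
$$|w(z)|e^{-\psi(z)}\le e^{-c\tau(z,r)}\|w\|+2C_r\|\rho\bar\partial w\|.$$
By (3.1), a large fixed $r$ gives $L_\infty(\psi)$.

Let $p<\infty$, and take the partition of Lemma 2.3 with $\eta\le n^{-1/2}/6$. On $U_k$ write $w=f_k+u_k$, where $f_k$ is holomorphic and $\|1_{U_k}u_k\|\le C_\eta\|1_{U_k}\rho\bar\partial w\|$.

Let $A_k$ be the union of the cells $Q_j$ with $\chi_k(z_j)\ge n^{-1/2}$. The sets $A_k$ cover $\Omega$, and $\chi_k\ge\frac12n^{-1/2}$ on $D(z)$ for every $z\in A_k$. Lemma 2.1(c) and Lemma 4.1(a) give
$$\|1_{A_k}f_k\|^p\le C\int\chi_k|f_k|^pe^{-p\psi}\frac{dm}\rho\le C\eta\,\|1_{E_k}f_k\|^p,$$
with $C$ independent of $\eta$. Therefore
$$\|1_{A_k}w\|^p\le C\eta\|1_{E_k}w\|^p+C_\eta\|1_{U_k}\rho\bar\partial w\|^p.$$
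Summing over $k$ gives $\|w\|^p\le Cn\eta\|w\|^p+C'_\eta\|\rho\bar\partial w\|^p$. Take $\eta$ small.

### 4.3 Positive weights satisfy $S_p$

Let $p\ge1$, with conjugate exponent $q$. By §4.2, $L_q(-\psi)$ holds. So for $w\in C_c^\infty(\Omega)$,
$$\Big|\int gw\,dm\Big|\le\|\rho g\|_{p,\psi}\|w\|_{q,-\psi}\le K\|\rho g\|_{p,\psi}\|\rho\bar\partial w\|_{q,-\psi}.$$
The Hahn–Banach theorem gives $u$ with $\int u\,\bar\partial w\,dm=-\int gw\,dm$ and $\|u\|_{p,\psi}\le K\|\rho g\|_{p,\psi}$. For $p=1$, use the dual of $C_0(\Omega)$. The resulting measure is a function, because locally it differs from a Cauchy transform of $g$ by a holomorphic function.

Let $p<1$, and choose an integer $N\ge1/p$. Apply Lemma 4.3 to the weight $\psi/N$ and the exponent $Np\ge1$, and take $N$-th powers. This gives functions $P_\zeta$ satisfying the conclusions of Lemma 4.3 for $\psi$ and $p$.

Split each cell into boundedly many nonempty Borel pieces $Y_i\subset D^{\delta_0/2}(\zeta_i)$, and put
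$$u_i=P_{\zeta_i}\,\mathcal C(1_{Y_i}g/P_{\zeta_i}),\qquad t_i=\int_{Y_i}\rho|g|e^{-\psi}\,d\sigma.$$
Then $\bar\partial u_i=1_{Y_i}g$. Outside $D^{\delta_0}(\zeta_i)$ we have $|u_i|\le Ct_i|P_{\zeta_i}|$, and the integral of $|u_i|e^{-\psi}d\sigma$ over that disc is at most $Ct_i$. Hence
$$\sum_i\|u_i\|_{p,\psi}^p\le C\sum_i\rho(\zeta_i)t_i^p\le C\|\rho g\|^p_{p,\psi},$$
and $u=\sum u_i$ is the required solution.

If $0<c\le\mathcal L\psi\le A$, the constants in $S_p(\psi)$, and hence those in Lemma 4.3, depend on $\psi$ only through $c$ and $A$. We use this uniformity next.

### 4.4 The converse implications

Poisson's equation is solvable on every plane domain, so we can fix $\phi_0$ with $\mathcal L\phi_0=1$. Given $\zeta$ and $r\ge8$, let $\chi=(1-2d(\zeta,\cdot)/r)^+$. This function has compact support in $U(\zeta,r)$, satisfies $\rho|\nabla\chi|\le2/r$, and is at least $\frac12$ on $D(\zeta)$. All constants below are independent of $r$.

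**Suppose that $L_p(\psi)$ holds but $\psi$ is not negative.** By Lemma 4.2, $L_p(\psi_1)$ holds for $\psi_1=\psi+2\varepsilon\phi_0$ and some fixed $\varepsilon\in(0,1]$. Take $\zeta$ and $v$ from Lemma 3.1, and solve
$$\mathcal L\theta=\max\{\mathcal L(\psi_1+v),\varepsilon\}.$$
Then $\varepsilon\le\mathcal L\theta\le A+2$ on $\Omega$. On $U(\zeta,r)$ the maximum is the first term, so there $\theta-\psi_1-v=\operatorname{Re}H$ with $H$ holomorphic.

Let $P$ be a peak function for $\theta$ at $\zeta$, which exists by §4.3. On $U(\zeta,r)$ put $f=Pe^{-H}$. Then
$$|f|e^{-\psi_1}=|P|e^{-\theta}e^v\le|P|e^{-\theta},\qquad|f(\zeta)|e^{-\psi_1(\zeta)}\ge e^{-1}.$$
Lemma 2.1(c) and $L_p(\psi_1)$ now give
$$c\rho(\zeta)^{1/p}\le\|\chi f\|_{p,\psi_1}\le C\|\rho f\bar\partial\chi\|_{p,\psi_1}\le\frac Cr\rho(\zeta)^{1/p}.$$
This is false for large $r$.

**Suppose that $S_p(\psi)$ holds but $\psi$ is not positive.** Now $S_p(\psi_1)$ holds for $\psi_1=\psi-2\varepsilon\phi_0$ and some fixed $\varepsilon\in(0,1]$. Take $\zeta$ and $v$ from Lemma 3.1 applied to $-\psi$. Let $P$ be a peak function for $\psi_1$ at $\zeta$, and put $W=|P|e^{v-\psi_1}$. Then
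$$W\le|P|e^{-\psi_1},\qquad W(\zeta)\ge e^{-1},\qquad\mathcal L\log W\ge\varepsilon\ \text{ on }U(\zeta,r).$$
If $p<\infty$, use Lemma 2.1(c) for the weight $\psi_1-v$, and then Lemma 4.1(a):
$$c\rho(\zeta)\le\int\chi W^p\,\frac{dm}\rho\le\frac Cr\rho(\zeta).$$
If $p=\infty$, Lemma 4.1(b) gives $e^{-1}\le Ce^{-\varepsilon\tau(\zeta,r)}$. Both are false for large $r$. This proves Theorem 3. ∎

## 5. Proof of Theorem 1

Let $m_{\zeta,t}$ be normalised area measure on $D^t(\zeta)$. With $s=|z-\zeta|/(t\rho(\zeta))$, put $\ell_{\zeta,t}(z)=\log s+(1-s^2)/2$ for $s\le1$, and $\ell_{\zeta,t}(z)=0$ otherwise. Then
$$-\log^+(1/s)\le\ell_{\zeta,t}\le0,\qquad\Delta\ell_{\zeta,t}=2\pi(\delta_\zeta-m_{\zeta,t}).$$

### Step 1. Regularising the weight

Put $\tilde\phi=\phi-\frac1{2\pi}\int\ell_{\zeta,2}\,d\mu(\zeta)$. The set $\{\zeta:z\in D^2(\zeta)\}$ lies between $D(z)$ and $D^3(z)$. So (H) shows that $\tilde\phi-\phi$ is bounded and that
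$$\Delta\tilde\phi=\int m_{\zeta,2}\,d\mu(\zeta)\simeq\rho^{-2}.$$

Apply Lemma 2.2 to $b=\log\omega$ and put $\varphi=\tilde\phi-\tilde b$. Then $\varphi$ is regular and $e^{-\varphi}\simeq\omega e^{-\phi}$. By (W) and (3.1), uniformly in $z$ as $r\to\infty$,
$$M_\varphi(z,r)=\frac1{2\pi}\int G_{z,r}\,d\mu+o(\tau(z,r)),\qquad\int G_{z,r}\,d\mu\simeq\tau(z,r).\tag{5.1}$$
By Proposition 3.2, $\varphi$ is positive. Thus $S_p(\varphi)$ holds and $\varphi$ has peak functions. From now on we omit $p$ from the norms.

### Step 2. Reduction to separated sequences

Let $\Lambda$ be interpolating. Apply the open mapping theorem to the projection $(f,a)\mapsto a$, defined on the complete space of pairs with $f|_\Lambda=a$. It shows that interpolation is possible with $\|f\|_\varphi\le C\|a\|_\Lambda$.

Interpolate the value $e^{\varphi(\lambda)}$ at $\lambda$ and $0$ at the other points. Lemma 2.1(c) gives $|f|e^{-\varphi}\le C$ on $D(\lambda)$. By Lemma 2.1(a) and Cauchy's estimate, $f$ has no zeros in $D^c(\lambda)$. So $\Lambda$ is separated.

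For $p<\infty$, the inequality $\|f|_\Lambda\|_\Lambda\le C\|f\|_\varphi$ holds exactly when $\Lambda$ is a finite union of separated sequences. One direction is Lemma 2.1(c). For the other, testing on peak functions bounds $\#(\Lambda\cap D^{\delta_0}(\zeta))$ uniformly in $\zeta$.

Let $\Lambda$ be sampling, and let $\Lambda'$ be a maximal $\varepsilon$-separated subset. For $\lambda\in\Lambda$ choose $\lambda'\in\Lambda'$ with $d(\lambda,\lambda')<\varepsilon$. Cauchy's estimate gives
$$|f(\lambda)|e^{-\varphi(\lambda)}\le C|f(\lambda')|e^{-\varphi(\lambda')}+C\varepsilon\sup_{D(\lambda)}|f|e^{-\varphi}.$$
For $p<\infty$, the number of points of $\Lambda$ in a unit ball is bounded. Hence, for every $p$,
$$\|f|_\Lambda\|_\Lambda\le C\|f|_{\Lambda'}\|_{\Lambda'}+C\varepsilon\|f\|_\varphi,$$
with $C$ independent of $\varepsilon$. So $\Lambda'$ is sampling when $\varepsilon$ is small. It therefore suffices to prove the theorem for separated $\Lambda$.

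### Step 3. Reduction to $\bar\partial$

Choose $\delta\le1/4$ so that the discs $D^{2\delta}(\lambda)$ are disjoint, and put $X=\bigcup D^\delta(\lambda)$. Let $F$ be holomorphic on $\Omega$ with simple zeros exactly at $\Lambda$. Define
$$\ell=\sum_\lambda\ell_{\lambda,\delta},\qquad\psi=\varphi-\log|F|+\ell.$$
The singularities cancel, and $\psi$ is regular with $\Delta\psi=\Delta\varphi-2\pi\sum m_{\lambda,\delta}$. We claim that
$$\Lambda\text{ is interpolating}\iff S_p(\psi),\qquad\Lambda\text{ is sampling}\iff L_p(\psi).\tag{5.2}$$

Take $\xi_\lambda\in C_c^\infty(D^{2\delta}(\lambda))$, equal to $1$ on $D^\delta(\lambda)$, with $|\xi_\lambda|+\rho|\nabla\xi_\lambda|\le C$. Lemma 2.1 and (2.2) give four facts.

1. If $u$ is holomorphic on $X$, then $\|u|_\Lambda\|_\Lambda\le C\|u\|_\varphi$.

2. If $w$ is holomorphic on $X$, in particular if it vanishes there, then $\|Fw\|_\varphi\simeq\|w\|_\psi$. Indeed, $|Fw|e^{-\varphi}=|w|e^{-\psi}e^\ell$, where $\ell\le0$ is bounded outside the discs $D^{\delta/2}(\lambda)$. On each of these discs, Cauchy's formula bounds $|w|e^{-\psi}$ by a constant times its mean over $D^\delta(\lambda)\setminus D^{\delta/2}(\lambda)$.

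3. Given $a$, put $Ea=\sum a_\lambda\xi_\lambda e^{H_\lambda-H_\lambda(\lambda)}$, where $H_\lambda$ comes from Lemma 2.1(a) for $\varphi$. Then $Ea$ is holomorphic on $X$, equals $a$ on $\Lambda$, and satisfies $\|Ea\|_\varphi+\|\rho\bar\partial Ea\|_\varphi\le C\|a\|_\Lambda$.

4. Given $g$, solve $\bar\partial u_\lambda=g$ on $D^{2\delta}(\lambda)$ by Lemma 2.1(b) for $\psi$, and put $Tg=\sum\xi_\lambda u_\lambda$. Then $\bar\partial Tg=g$ on $X$ and $\|Tg\|_\psi+\|\rho\bar\partial Tg\|_\psi\le C\|\rho g\|_\psi$.

By fact 4, it suffices to check $S_p(\psi)$ for $g$ vanishing on $X$, and $L_p(\psi)$ for $w$ holomorphic on $X$. Facts 1–3 now give the four implications.

*Assume $S_p(\psi)$.* Given $a$, solve $\bar\partial w=(\bar\partial Ea)/F$ with $\|w\|_\psi\le C\|a\|_\Lambda$. Then $Ea-Fw$ lies in $\mathcal F^p$ and interpolates $a$.

*Assume that $\Lambda$ is interpolating.* Let $g$ vanish on $X$. By $S_p(\varphi)$, solve $\bar\partial u=Fg$ with $\|u\|_\varphi\le C\|\rho g\|_\psi$. Choose $f\in\mathcal F^p$ with $f=u$ on $\Lambda$ and $\|f\|_\varphi\le C\|u\|_\varphi$. Then $w=(u-f)/F$ solves $\bar\partial w=g$, and $\|w\|_\psi\le C\|\rho g\|_\psi$.

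*Assume $L_p(\psi)$.* Let $f\in\mathcal F^p$ and $a=f|_\Lambda$. The function $w=(f-Ea)/F$ has finite norm, and $\|\rho\bar\partial w\|_\psi\le C\|a\|_\Lambda$. Hence $\|f\|_\varphi\le C(\|Ea\|_\varphi+\|w\|_\psi)\le C\|a\|_\Lambda$.

*Assume that $\Lambda$ is sampling.* Let $w$ be holomorphic on $X$, with $\|w\|_\psi$ and $\|\rho\bar\partial w\|_\psi$ finite. Solve $\bar\partial u=F\bar\partial w$ with $\|u\|_\varphi\le C\|\rho\bar\partial w\|_\psi$. Then $f=Fw-u$ lies in $\mathcal F^p$ and equals $-u$ on $\Lambda$, so $\|f\|_\varphi\le C\|u\|_\varphi$. Therefore $\|w\|_\psi\le C\|\rho\bar\partial w\|_\psi$.

This proves (5.2).

### Step 4. Identifying the densities

Fix $z$ and $r>10$. Write $U=U(z,r)$, $G=G_{z,r}$, $G^*=G^*_{z,r}$ and $\varpi=\varpi_U^z$. We show that
$$\sum_\lambda\Big|\int G\,dm_{\lambda,\delta}-G^*(\lambda)\Big|\le C,\tag{5.3}$$
with $C$ independent of $z$ and $r$.

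Discs $D^\delta(\lambda)$ disjoint from $U$ contribute nothing. For discs inside $U$, apply the mean value property to the harmonic function $G+\log|\cdot-z|$. The corresponding term is bounded, and it vanishes unless $\lambda\in D(z)$. There are boundedly many such $\lambda$.

For the remaining discs we use the estimate
$$\sup_{D(x)}G\le C\varpi(D^4(x)),\qquad x\in\partial U.\tag{5.4}$$
To prove it, note that $G$ is subharmonic away from $z$, with $\Delta G=2\pi\varpi$. On $D'=D^4(x)$ its Riesz decomposition is
$$G=h-\int_{D'}G_{D'}(\cdot,\zeta)\,d\varpi(\zeta),$$
with $h\ge G\ge0$ harmonic. The complement of $U$ is connected and unbounded, so $G$ has a zero on each circle $|w-x|=t\rho(x)$, $0<t<1$. Evaluating at this zero gives
$$\inf_{D(x)}h\le\int_{D'}\log\frac8{\big|\,t-|\zeta-x|/\rho(x)\big|}\,d\varpi(\zeta).$$
Integration in $t$ gives $\inf_{D(x)}h\le C\varpi(D')$. Harnack's inequality then gives (5.4).

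If $D^\delta(\lambda)$ contains a point $x_\lambda\in\partial U$, it lies in $D(x_\lambda)$. The discs $D^4(x_\lambda)$ have bounded overlap and $\varpi$ has mass $1$. So (5.4) completes the proof of (5.3).

Combining (5.1) and (5.3), uniformly in $z$,
$$M_\psi(z,r)=\frac1{2\pi}\int G_{z,r}\,d\mu-\sum_\lambda G^*_{z,r}(\lambda)+o(\tau(z,r)).$$
By Proposition 3.2, $\psi$ is positive exactly when $D^+(\Lambda)<1/2\pi$, and negative exactly when $D^-(\Lambda)>1/2\pi$. Theorem 3 and (5.2) complete the proof. ∎

## 6. Proof of Corollary 2

**(a)** We use the following facts about doubling measures from [MMO, §§2.1–2.2 of the 2002 preprint], some of which are due to Christ [C].

* The function $\rho_\phi$ is $1$-Lipschitz, and $\rho_\phi\simeq_t\rho_\phi(z)$ on $D(z,t\rho_\phi(z))$.
* $\int_{D(z,s)}\log(2s/|z-\zeta|)\,d\mu(\zeta)\le C\mu(D(z,s))$.
* $|\log\rho_\phi(z)-\log\rho_\phi(w)|\le C(1+\log^+d(z,w))$.

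Thus $\rho=\rho_\phi/10$ satisfies (N) and (H), and its powers satisfy (W). The space $\mathcal F^p_{\phi,\omega}$ of [MMO] is our $\mathcal F^p$ with $\omega$ replaced by $\omega\rho^{-1/p}$, and the sequence norms correspond in the same way.

By Theorem 1, whether a separated sequence is sampling or interpolating does not depend on $p$ or $\omega$. For $p=\infty$ and $\omega=1$, Theorems A and B of [MMO] characterise these properties by their densities. So their density inequalities are equivalent to ours, and (a) follows.

**(b)** Fix $R$. As $z\to\partial\Omega$, the ball $B(z,2R)$ leaves every compact set, so $\rho/\rho(z)\to1$ uniformly on it. In particular it eventually contains $D^R(z)$. This proves (N) for $z$ near $\partial\Omega$. For $z$ in a compact set and fixed $r$, the sets $U(z,r)$ lie in one compact disc in $\Omega$, so (N) holds there too.

If $b$ is locally Lipschitz and $\rho|\nabla b|\to0$ at $\partial\Omega$, then for every $\varepsilon>0$,
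$$|b(z)-b(w)|\le\varepsilon d(z,w)+C_\varepsilon.\tag{6.1}$$
To see this, cut a path at its first and last visits to a compact set outside which $\rho|\nabla b|\le\varepsilon$. In particular, the powers of $\rho$ satisfy (W).

We claim that a regular $\psi$ is positive if and only if
$$\liminf_{R\to\infty}\liminf_{z\to\partial\Omega}R^{-2}\int_{D^R(z)}\Delta\psi>0.\tag{6.2}$$

Suppose that $\mathcal L(\psi+u)\ge c$ with $u$ bounded and regular. The interior gradient estimate gives $\rho|\nabla u|\le C$. Hence $\int_{D^R(z)}\Delta u=O(R)$ for $z$ near $\partial\Omega$, and (6.2) follows.

Conversely, assume (6.2). We have
$$M_\psi(z,D^R(z))=\frac1{2\pi}\int_0^R\Big(\int_{D^t(z)}\Delta\psi\Big)\frac{dt}t,$$
and the inner integral is $O(t^2)$ for $z$ near $\partial\Omega$. By Fatou's lemma there are $R\ge1$ and a compact set $Y\subset\Omega$ such that $M_\psi(z,D^R(z))\ge1$ and $D^R(z)\subset B(z,2R)$ for $z\notin Y$.

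Let $b$ be the subharmonic logarithmic potential of a large multiple of area measure on $\bigcup_{z\in Y}D(z)$. Then $\psi+b$ satisfies Proposition 3.2(iii), with $V_z=D(z)$ on $Y$ and $V_z=D^R(z)$ elsewhere.

Also $\rho|\nabla b|\to0$. In $\mathbb D$ this holds because $\rho\to0$; in $\mathbb C$ it holds because $\rho=o(|z|)$ and $\nabla b=O(1/|z|)$. By (6.1), $M_b(z,r)=o(r)$ uniformly in $z$. So (3.1) and Proposition 3.2(ii) show that $\psi$ is positive. This proves the claim.

Apply the claim to $\pm\psi$, where $\psi$ is the weight of Step 3 with $\omega=1$. For $z$ near $\partial\Omega$, depending on $R\ge1$,
$$\int_{D^R(z)}\Delta\psi=\mu(D^R(z))-2\pi\,\#(\Lambda\cap D^R(z))+O(R),\qquad\mu(D^R(z))\simeq R^2.$$
So the density inequalities in (b) are equivalent to those of Theorem 1. ∎

## References

[BDHK] A. Baranov, A. Dumont, A. Hartmann, K. Kellay, *Sampling, interpolation and Riesz bases in small Fock spaces*, J. Math. Pures Appl. 103 (2015); arXiv:1406.1152.

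[BDK] A. Borichev, R. Dhuez, K. Kellay, *Sampling and interpolation in large Bergman and Fock spaces*, J. Funct. Anal. 242 (2007); arXiv:math/0506297.

[BL] A. Borichev, Yu. Lyubarskii, *Riesz bases of reproducing kernels in Fock-type spaces*, J. Inst. Math. Jussieu 9 (2010).

[BO] B. Berndtsson, J. Ortega-Cerdà, *On interpolation and sampling in Hilbert spaces of analytic functions*, J. Reine Angew. Math. 464 (1995).

[BR] E. F. Beckenbach, T. Radó, *Subharmonic functions and surfaces of negative curvature*, Trans. Amer. Math. Soc. 35 (1933).

[C] M. Christ, *On the $\bar\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$*, J. Geom. Anal. 1 (1991).

[HWZ] Z. Hu, X. Wang, Z. Zeng, *Bergman kernel estimates and boundary densities for nonradial exponential Bergman spaces on the unit ball*, arXiv:2612.05630.

[L] D. H. Luecking, *Interpolating sequences for the Bergman space and the $\bar\partial$-equation in weighted $L^p$*, arXiv:math/0311360.

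[MMO] N. Marco, X. Massaneda, J. Ortega-Cerdà, *Interpolating and sampling sequences for entire functions*, Geom. Funct. Anal. 13 (2003); arXiv:math/0205241.

[O] J. Ortega-Cerdà, *Interpolating and sampling sequences in finite Riemann surfaces*, Bull. London Math. Soc. 40 (2008); arXiv:0704.0231.

[OS] J. Ortega-Cerdà, K. Seip, *Beurling-type density theorems for weighted $L^p$ spaces of entire functions*, J. Anal. Math. 75 (1998).

[S1] K. Seip, *Density theorems for sampling and interpolation in the Bargmann–Fock space I*, J. Reine Angew. Math. 429 (1992).

[S2] K. Seip, *Beurling type density theorems in the unit disk*, Invent. Math. 113 (1993).

[Sj] J. Sjöstrand, *Wiener type algebras of pseudodifferential operators*, Séminaire EDP, École Polytechnique, 1994–1995.

[SV] A. Schuster, D. Varolin, *Interpolation and sampling for generalized Bergman spaces on finite Riemann surfaces*, Rev. Mat. Iberoam. 24 (2008).

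[SW] K. Seip, R. Wallstén, *Density theorems for sampling and interpolation in the Bargmann–Fock space II*, J. Reine Angew. Math. 429 (1992).
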